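\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,mathtools,url}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\mdr}{\operatorname{mdr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Rational counterexamples and the case of ten lines]{Rational counterexamples to conjectures on the stability of line arrangements, and the case of ten lines}
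\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dimca conjectured that the minimal degree of a Jacobian relation of \(d\) lines is combinatorial when it is less than \(d/2\). Abe conjectured that the stability and the semistability of the logarithmic bundle are combinatorial. We extend the nine-line counterexample of Dimca and Pokora to a counterexample over \(\QQ\) for every odd \(d\geq9\). We construct two arrangements of twelve lines over \(\QQ\) with the same intersection lattice, such that one bundle is stable and the other is not semistable. We prove that both conjectures are true for ten lines, which settles a case left open by Anghel, Anghel and Stan. Hence twelve is the least number of lines for which semistability is not combinatorial, over \(\CC\), \(\RR\) and \(\QQ\) alike. For \(d\notin\{14,18,26\}\), Dimca's conjecture holds for \(d\) lines if and only if \(d\leq8\) or \(d=10\). Our arguments use no computer.
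\end{abstract}

\maketitle

\section{Introduction}
Let \(\cA:f=0\) be an arrangement of \(d\) lines in the complex projective plane, and put \(S=\CC[x,y,z]\). We write \(D_0(f)\) for the graded module of relations \(af_x+bf_y+cf_z=0\), and \(\mdr(\cA)=\mdr(f)\) for the least degree of a non-zero relation. The sheaf \(E_\cA\) associated with \(D_0(f)\) is a vector bundle of rank two on \(\PP^2\). By \cite[Lemma~2.1]{DP},
\begin{equation}\label{eq:stab}
E_\cA\text{ is stable}\iff \mdr(\cA)\geq \frac d2,\qquad
E_\cA\text{ is semistable}\iff \mdr(\cA)\geq \frac{d-1}2 .
\end{equation}
This note concerns two conjectures. The first was proposed as a strengthening of Terao's Conjecture.

\begin{conjecture}[{\cite[Conjecture~3.5]{DimcaOpen}}]\label{conj:D}
If two arrangements \(\cA\), \(\cB\) of \(d\) lines have isomorphic intersection lattices and \(\mdr(\cA)<d/2\), then \(\mdr(\cB)=\mdr(\cA)\).
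\end{conjecture}

\begin{conjecture}[{\cite[Conjecture~2.9]{Abe09}}]\label{conj:A}
The intersection lattice of \(\cA\) determines whether \(E_\cA\) is stable, and whether it is semistable.
\end{conjecture}

Both are true for \(d\leq8\), where the lattice determines \(\mdr\) \cite{DPZiegler}. Dimca and Pokora \cite{DP} found, and verified by computer, a pair of nine-line arrangements over \(\QQ\) with minimal degrees \(4\) and \(5\). This pair refutes Conjecture~\ref{conj:D} and the stability part of Conjecture~\ref{conj:A}, but both of its bundles are semistable.

Anghel, Anghel and Stan \cite{AAS} then refuted the semistability part, using \(4n+4\) lines for \(n\geq2\). By taking covers of the plane they also showed that the generic splitting type of \(E_\cA\) is not combinatorial for \(21\) lines. It is combinatorial for at most \(20\) lines, see \cite{DPGen,AS18,Twenty}. The unstable arrangements of \cite{AAS} are built from non-real roots of unity. Moreover, \cite[Section~1, Remark~(4)]{AAS} leaves open whether semistability is combinatorial for ten lines, the only undecided case below twelve.

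We settle the case of ten lines and give counterexamples with rational coefficients. For a real number \(q>0\), put \([i]=1+q+\dots+q^{i-1}\). For \(n\geq3\), let \(\cA_{n,q}\) be the arrangement of \(2n+3\) lines defined by
\begin{equation}\label{eq:fnq}
f_{n,q}=(y-x)(y-qx-z)\prod_{i=1}^{n}\bigl(x-[i]z\bigr)\prod_{j=1}^{n+1}\bigl(y-[j]z\bigr).
\end{equation}
Let \(\cA:f=0\) and \(\cB:g=0\) be the arrangements of twelve lines given by
\begin{align}
f={}&xyz(x-2z)(x-3z)(x-6z)(y-3z)(y-4z)(y-6z)\notag\\
&\cdot(x-y)(2x-y)(x-2y+6z),\label{eq:f}\\
g={}&xyz(x-3z)(x-7z)(x-21z)(y-7z)(y-9z)(y-21z)\notag\\
&\cdot(x-y)(3x-y)(2x-3y+21z).\label{eq:g}
\end{align}

\begin{theorem}[Main Theorem]\label{thm:main}
The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For each \(n\geq3\), the intersection lattice of \(\cA_{n,q}\) does not depend on \(q>0\). One has \(\mdr(f_{n,1})=n+1\), and \(\mdr(f_{n,q})=n+2\) for \(q\neq1\). The minimal graded free resolutions are
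\begin{gather*}
0\to S(-2n-1)\to S(-n-1)\oplus S(-n-2)\oplus S(-2n)\to D_0(f_{n,1})\to0,\\
0\to S(-n-3)\oplus S(-2n)\to S(-n-2)^3\oplus S(1-2n)\to D_0(f_{n,q})\to0\quad(q\neq1).
\end{gather*}
\item The arrangements \eqref{eq:f} and \eqref{eq:g} have isomorphic intersection lattices, and \(\mdr(f)=5\), \(\mdr(g)=6\). Thus \(E_\cA\) is not semistable, while \(E_\cB\) is stable. The minimal graded free resolutions are
\begin{gather*}
0\to S(-8)\to S(-5)\oplus S(-7)^2\to D_0(f)\to0,\\
0\to S(-7)\to S(-6)^3\to D_0(g)\to0.
\end{gather*}
\item Conjectures~\ref{conj:D} and~\ref{conj:A} are true for arrangements of ten lines.
\item For every even \(d\geq12\) other than \(14\), \(18\), \(26\), there are two arrangements of \(d\) complex lines with isomorphic intersection lattices, such that one bundle is stable and the other is not semistable.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
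\begin{enumerate}[label=\textup{(\alph*)}]
\item Let \(d\notin\{14,18,26\}\). Then Conjecture~\ref{conj:D} holds for \(d\) lines if and only if \(d\leq8\) or \(d=10\). The same is true of the stability part of Conjecture~\ref{conj:A}. For all odd \(d\geq9\) and for \(d=12\), there are counterexamples whose lines are defined over \(\QQ\).
\item The least number of lines for which the semistability part of Conjecture~\ref{conj:A} fails is twelve, whether the lines are taken over \(\CC\), \(\RR\) or \(\QQ\).
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:stab}, the bundle of \(\cA_{n,1}\) is not stable and that of \(\cA_{n,2}\) is stable. So (a) follows from Theorem~\ref{thm:main} and from the result of \cite{DPZiegler} for \(d\leq8\).

For (b), in view of parts (2) and (3) of the theorem, it remains to exclude \(d=9\) and \(d=11\). For odd \(d\), the bundle fails to be semistable exactly when \(\mdr<(d-2)/2\). For \(d\leq12\), the number \(\mdr\) is combinatorial in this range by \cite[Theorem~1.3]{DPGen}.
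\end{proof}

Let us compare this with earlier work. For \(n=3\), the lattice and the two resolutions in part (1) are those of the Main Theorem of \cite{DP}, see Remark~\ref{rem:nine}. To our knowledge, part (2) gives the first real counterexample to the semistability conjecture. Part (4) is mostly a consequence of \cite{AAS}. We enlarge their family by one parameter, and \(d=34\) is the only value that needs the enlargement. We have not been able to decide the cases \(d=14,18,26\), and none of our examples contradicts Terao's Conjecture.

All four parts are proved in Section~\ref{sec:proof} by means of one exact sequence, due to Faenzi and Vall\`es \cite{FV}. Section~\ref{sec:found} describes the origin of the examples and the remaining questions.

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Jacobian syzygies and a multiple point}
In this subsection \(\cA:f=0\) is any arrangement of \(d\) lines. Let \(D(\cA)\) be the module of derivations \(\theta\) of \(S\) such that \(\ell\) divides \(\theta(\ell)\) for each linear factor \(\ell\) of \(f\). Then \(D_0(f)\cong D(\cA)/S\theta_E\), where \(\theta_E\) is the Euler derivation, and this module is reflexive. We denote by \(m_p\) the number of lines of \(\cA\) through a point \(p\).

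Fix an intersection point \(O\) of \(\cA\), of multiplicity \(m\). Consider the intersection points \(p\) that lie on no line of \(\cA\) through \(O\). For each such \(p\), let \(\Gamma_p\) be the subscheme of the line \(Op\) that is supported at \(p\) and has length \(m_p-1\). Let \(\Gamma\) be the union of the \(\Gamma_p\), and let \(I_\Gamma\) be its saturated ideal. We write \(\alpha(\Gamma)\) for the least degree of a non-zero element of \(I_\Gamma\), so that \(\alpha(\emptyset)=0\).

The following sequence appears, for sheaves, in the proof of \cite[Theorem~2]{FV}. It was used for triangular arrangements in \cite[Lemma~2.3]{AAS}. We give a proof because we need the precise structure of \(\Gamma\).

\begin{lemma}\label{lem:pencil}
There is an exact sequence of graded modules
\begin{equation}\label{eq:seq}
0\longrightarrow S(m-d)\longrightarrow D_0(f)\longrightarrow I_\Gamma(1-m)\longrightarrow0.
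\end{equation}
In particular,
\begin{equation}\label{eq:mdr}
\mdr(\cA)=\min\{d-m,\ m-1+\alpha(\Gamma)\}.
\end{equation}
\end{lemma}

\begin{proof}
Take \(O=(0:0:1)\) and write \(f=P(x,y)R\), where \(P\) defines the \(m\) lines through \(O\). For \(\theta\in D(\cA)\), every factor of \(P\) divides \(x\theta(y)-y\theta(x)\), so we may put
\[
\varphi(\theta)=\frac{x\theta(y)-y\theta(x)}{P}.
\]
We have \(\varphi(\theta)=0\) if and only if \(\theta=u\theta_E+v\partial_z\) with \(u,v\in S\). Such a derivation lies in \(D(\cA)\) if and only if \(R\) divides \(v\). This gives \eqref{eq:seq} with some ideal \(I\) in place of \(I_\Gamma\). Since \(D_0(f)\) has depth at least two and \(S\) has depth three, \(I\) is saturated. It is therefore enough to compute \(I\) near each point \(p\in\PP^2\).

Near \(O\), the vector field \(P_y\partial_x-P_x\partial_y\) is tangent to \(\cA\), and its image is the unit \(-m\).

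If \(p\neq O\), change coordinates so that \(p=(1:0:0)\), and work in the chart \(x=1\). There \(Op\) is the line \(y=0\), and \(\varphi(\xi)=\xi(y)/P(1,y)\) for a vector field \(\xi\) tangent to \(\cA\). If \(Op\in\cA\), then the image of \(y\partial_y+z\partial_z\) is a unit at \(p\). Assume now that \(Op\notin\cA\), so that \(P(1,y)\) is a unit at \(p\). If \(m_p\leq1\), some constant vector field with \(\xi(y)=1\) is tangent to \(\cA\) near \(p\). If \(m_p\geq2\), let \(G(y,z)\) be the product of the equations of the lines through \(p\). The tangent vector fields are locally generated by \(y\partial_y+z\partial_z\) and \(G_z\partial_y-G_y\partial_z\). As \(y\) does not divide \(G\), the image is \((y,G_z)=(y,z^{m_p-1})\), which is the ideal of \(\Gamma_p\).
\end{proof}

If \(0\to\bigoplus_jS(-b_j)\to\bigoplus_iS(-a_i)\to I_\Gamma\to0\) is a minimal resolution, then \eqref{eq:seq} yields a resolution
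\begin{equation}\label{eq:res}
0\to\bigoplus_jS(1-m-b_j)\to S(m-d)\oplus\bigoplus_iS(1-m-a_i)\to D_0(f)\to0.
\end{equation}
It is minimal whenever \(b_j+m-1\neq d-m\) for all \(j\).

\subsection{An odd number of lines}
We use the affine chart \(z=1\), in which \(\cA_{n,q}\) has \(n\) vertical lines, \(n+1\) horizontal lines and two oblique lines.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The numbers \([i]\) increase strictly, and \(q[i]+1=[i+1]\). Hence the two oblique lines meet the vertical line \(x=[i]\) at \(([i],[i])\) and \(([i],[i+1])\), and both points lie on horizontal lines. The oblique lines meet each other at
\[
p_q=(1:1:1-q).
\]
This point lies on no other line of \(\cA_{n,q}\), because \((1-q)[i]=1-q^i\neq1\). So the points of multiplicity at least three are the \(2n\) triple points just listed, the point \(O=(1:0:0)\) of multiplicity \(n+1\), and the point \(O'=(0:1:0)\) of multiplicity \(n\). These incidences do not depend on \(q\).

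Apply Lemma~\ref{lem:pencil} at \(O\). Here \(m-1=n\) and \(d-m=n+2\). The scheme \(\Gamma\) consists of the reduced point \(p_q\) and of the subscheme of length \(n-1\) of the line \(z=0\) supported at \(O'\). Thus
\[
I_\Gamma=(z,x^{n-1})\cap(v,w),\qquad v=x-y,\quad w=z-(1-q)x.
\]

If \(q=1\), then \(p_q\) lies on \(z=0\), and \(I_\Gamma=(z,x^{n-1}v)\) is a complete intersection of type \((1,n)\).

If \(q\neq1\), then \(x^{n-2}w\) is a non-zero multiple of \(x^{n-1}\) modulo \(z\). Every element of \(I_\Gamma\) can therefore be written as \(Fx^{n-2}w+Gz\). Since \(z\) does not vanish at \(p_q\), we have \(G\in(v,w)\). Hence \(I_\Gamma=(zv,zw,x^{n-2}w)\), which is the ideal of maximal minors of
\[
\begin{pmatrix}w&-v&0\\0&x^{n-2}&-z\end{pmatrix}.
\]
By the Hilbert--Burch theorem, its minimal resolution is
\[
0\to S(-3)\oplus S(-n)\to S(-2)^2\oplus S(1-n)\to I_\Gamma\to0.
\]

In both cases every \(b_j\) is at least \(3\), so \eqref{eq:res} is minimal. This gives the stated resolutions and the values of \(\mdr\).
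\end{proof}

\begin{remark}\label{rem:nine}
Let \(n=3\). Label the vertical lines \(6,1,7\) and the horizontal lines \(8,2,5,9\), in increasing order, and give the labels \(3\) and \(4\) to \(y=x\) and \(y=qx+1\). The result is the lattice of \cite[Lemma~2.2]{DP}. So for that lattice, \(\mdr=4\) holds exactly when the double point \(L_3\cap L_4\) lies on the line joining the quadruple point to the triple point \(L_1\cap L_6\cap L_7\). For every \(n\), the arrangement \(\cA_{n,1}\) is plus-one generated, while for \(q\neq1\) the module \(D_0(f_{n,q})\) needs four generators, as in \cite{DP}.
\end{remark}

\subsection{Twelve lines}
For \(0<b<1\), put
\[
\delta=b^2-b+1,\qquad s=b^2/\delta,\qquad t=b/\delta.
\]
Since \(b<\delta<1\), we have \(0<s<b<t<1\). Let \(\cC_b\) consist of the line at infinity, the four vertical lines \(x=0,s,b,1\), the four horizontal lines \(y=0,b,t,1\), and the three lines
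\[
L_1:y=x,\qquad L_2:y=x/b,\qquad L_3:y=b+(1-b)x.
\]
Multiplying the affine coordinates by \(6\) takes \(\cC_{1/2}\) to \eqref{eq:f}. Multiplying them by \(21\) takes \(\cC_{1/3}\) to \eqref{eq:g}.

\begin{lemma}\label{lem:twelve}
The intersection lattice of \(\cC_b\) does not depend on \(b\). It has two quintuple points, three quadruple points, three triple points and nineteen double points.
\end{lemma}

\begin{proof}
The lines \(L_i\) meet the vertical lines in the following points.
\begin{center}
\begin{tabular}{c|cccc}
\toprule
&\(x=0\)&\(x=s\)&\(x=b\)&\(x=1\)\\
\midrule
\(L_1\)&\((0,0)\)&\(p_1=(s,s)\)&\((b,b)\)&\((1,1)\)\\
\(L_2\)&\((0,0)\)&\((s,t)\)&\((b,1)\)&\(p_2=(1,1/b)\)\\
\(L_3\)&\((0,b)\)&\((s,t)\)&\(p_3=(b,2b-b^2)\)&\((1,1)\)\\
\bottomrule
\end{tabular}
\end{center}
The points \(p_1,p_2,p_3\) lie on no horizontal line. Indeed \(0<s<b\) and \(1/b>1\), while \(t<2b-b^2<1\) because \(L_3\) has positive slope. All other entries of the table lie on horizontal lines. The \(L_i\) meet one another at \((0,0)\), \((1,1)\) and \((s,t)\), which are quadruple points. The triple points are \((b,b)\), \((b,1)\) and \((0,b)\). The quintuple points are \((1:0:0)\) and \((0:1:0)\). All remaining intersections are double points, and there are \(66-20-18-9=19\) of them.
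\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Apply Lemma~\ref{lem:pencil} to \(\cC_b\) at \(O=(1:0:0)\). Here \(m=5\), and \(\Gamma=\{p_1,p_2,p_3\}\) by the table. In the coordinates \((x,y-x)\), these points are
\[
(s,0),\qquad\bigl(1,(1-b)/b\bigr),\qquad\bigl(b,b(1-b)\bigr).
\]
Using \(1-s=(1-b)/\delta\) and \(b-s=b(1-b)^2/\delta\), we find
\[
\det(p_2-p_1,\,p_3-p_1)=(1-s)\,b(1-b)-(b-s)\,\frac{1-b}{b}=\frac{(1-b)^2(2b-1)}{\delta}.
\]
So the three points are collinear if and only if \(b=1/2\). By \eqref{eq:mdr}, we get \(\mdr(\cC_{1/2})=5\), and \(\mdr(\cC_b)=6\) for \(b\neq1/2\). The assertions on stability follow from \eqref{eq:stab}.

For \(b=1/2\), the ideal \(I_\Gamma\) is a complete intersection of type \((1,3)\), and \eqref{eq:res} is the stated resolution. For \(b=1/3\), the ideal has three quadratic generators and two linear relations, so \eqref{eq:res} reads
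\[
0\to S(-7)^2\to S(-7)\oplus S(-6)^3\to D_0(g)\to0.
\]
If the component \(S(-7)^2\to S(-7)\) were zero, then \(I_\Gamma(-4)\) would be a direct summand of the reflexive module \(D_0(g)\). This is impossible, so one copy of \(S(-7)\) cancels, as in \cite[Proposition~4.1]{AAS}.
\end{proof}

\begin{remark}
One can check directly that the following derivation of degree five is tangent to all twelve lines of \eqref{eq:f}:
\begin{multline*}
x(x-2z)(x-3z)(x-6z)(5y-2x-12z)\,\partial_x\\
+y(y-3z)(y-4z)(y-6z)(5x-2y-6z)\,\partial_y.
\end{multline*}
Note also that \(\cA_{n,q}\) and \(\cC_b\) are families of real arrangements with constant lattice, each parametrized by an interval. The oriented matroid is constant in such a family. Hence even the oriented matroid of a real arrangement determines neither the stability nor the semistability of its bundle.
\end{remark}

\subsection{Ten lines}
The main step is an elementary statement about six points.

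Let \(a,a',b,b',c,c'\) be distinct points of the affine plane \(\CC^2\), and fix four distinct directions, called \emph{colours}. The lines \(aa'\), \(bb'\), \(cc'\) are called \emph{diagonals}. The other twelve pairs are called \emph{edges}; they form the graph of an octahedron. Assume that each diagonal contains only two of the six points, and that the direction of each edge is one of the four colours.

\begin{lemma}\label{lem:octa}
The colouring of the edges determines whether the three diagonals pass through one point of the projective plane.
\end{lemma}

\begin{proof}
A line containing at least three of the points contains exactly one point of each diagonal, so these points form a face of the octahedron. We call such a face \emph{flat}. Two edges with a common vertex have the same colour if and only if they belong to the same flat face. In particular, the colouring determines the flat faces. Two flat faces have at most one common vertex, and a vertex on no flat face has one edge of each colour. We go through the possible sets of flat faces.

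\smallskip
\emph{Case 1: no flat face.} Each colour is then a perfect matching. Colours \(1\) and \(2\) form a hexagon \(P_1\dots P_6\). The remaining nine pairs form a prism, with triangles \(P_1P_3P_5\), \(P_2P_4P_6\) and rungs \(P_1P_4\), \(P_2P_5\), \(P_3P_6\). Colour \(3\), colour \(4\) and the diagonals split this prism into three perfect matchings. Each of them has an odd number of rungs, hence exactly one. After rotating the labels, colour \(3\) consists of \(P_1P_4\), \(P_2P_6\), \(P_3P_5\). Choose axes in the first two directions, so that \(P_1,\dots,P_6\) are
\[
(x_1,y_1),\ (x_1,y_2),\ (x_2,y_2),\ (x_2,y_3),\ (x_3,y_3),\ (x_3,y_1).
\]
If \(\lambda\neq0\) is the slope of colour \(3\), then
\[
y_3-y_1=\lambda(x_2-x_1),\qquad y_1-y_2=\lambda(x_3-x_1),\qquad y_3-y_2=\lambda(x_3-x_2).
\]
Comparing the sum of the first two equations with the third gives \(x_1=x_2\), that is, \(P_2=P_3\). So this case does not occur.

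\smallskip
\emph{Case 2: one flat face.} Say it is \(abc\), of colour \(1\). Each of \(a',b',c'\) has exactly one edge of colour \(1\), and this edge cannot end on the line \(abc\). This would give a perfect matching of three points, so this case does not occur either.

\smallskip
\emph{Case 3: two disjoint flat faces.} Say they are \(abc\) and \(a'b'c'\). Any other face shares an edge with one of them, so it is not flat. The remaining edges form the hexagon
\[
ab',\quad b'c,\quad ca',\quad a'b,\quad bc',\quad c'a.
\]
Consecutive edges of the hexagon have different colours, and none has the colour of a flat face. We denote each point by the same letter as its coordinate on the line of its flat face.

Suppose first that the two flat faces have different colours. Take their lines as the coordinate axes. None of the six points is the origin, and the hexagon alternates between the other two colours. Hence
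\[
b'/a=a'/c=c'/b=\lambda,\qquad b'/c=a'/b=c'/a=\mu
\]
for some \(\lambda,\mu\). It follows that \(a'/a=b'/b=c'/c=\lambda^2/\mu\). The diagonals are parallel, hence \emph{concurrent}.

Suppose next that the two flat faces have the same colour. Put them on the lines \(x=0\) and \(x=1\), so that the edge \(ab'\) has slope \(b'-a\), and so on. The hexagon has at most three colours. Up to symmetry there are three possibilities.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One colour occurs three times, say \(b'-a=a'-c=c'-b=\lambda\). The other three edges have slopes \(\lambda+a-c\), \(\lambda+c-b\), \(\lambda+b-a\), and two of these coincide. By cyclic symmetry we may assume \(a-c=c-b\). Then \(aa'\) and \(cc'\) have slope \(\lambda-(a-c)\), while \(bb'\) has slope \(\lambda+2(a-c)\). The diagonals are \emph{not concurrent}.
\item Each colour occurs twice, on opposite edges. Then \(a+a'=b+b'=c+c'\), and the diagonals are \emph{concurrent} at their common midpoint.
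\item Each colour occurs twice, and only one colour lies on opposite edges. We may assume
\[
b'-a=a'-b,\qquad b'-c=c'-a,\qquad a'-c=c'-b.
\]
The first equation gives \(b'-a'=a-b\), and the other two give \(b'-a'=b-a\). Hence \(a=b\), so this does not occur.
\end{enumerate}

\smallskip
\emph{Case 4: exactly two flat faces, with a common vertex.} Say they are \(abc\), of colour \(1\), and \(ab'c'\), of colour \(2\). The vertex \(a'\) has all four colours, and its edge of colour \(2\) ends at \(b\) or \(c\). By symmetry we may assume that \(a'b\) has colour \(2\) and \(a'c\) has colour \(3\). Then \(b'c\) must have colour \(4\). This forces colour \(1\) on \(a'b'\), then colour \(4\) on \(a'c'\), and finally colour \(3\) on \(bc'\). In suitable coordinates,
\[
a=(0,0),\quad b=(1,0),\quad b'=(0,1),\quad a'=(1,1),\quad c=(\gamma,0),\quad c'=(0,\gamma').
\]
Colours \(3\) and \(4\) give \(\gamma'(\gamma-1)=1=\gamma(\gamma'-1)\), so \(\gamma=\gamma'\). Thus \(bb'\) and \(cc'\) are parallel to each other but not to \(aa'\). The diagonals are \emph{not concurrent}.

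\smallskip
\emph{Case 5: at least three flat faces.} By the observation in Case~3, any two of them have a common vertex. We may assume that \(abc\), \(ab'c'\), \(a'bc'\) are flat, of colours \(1,2,3\). They lie on the sides of the triangle \(abc'\), and the diagonals are cevians of this triangle. The only other face that can be flat is \(a'b'c\). If it is flat, then the theorems of Menelaus and Ceva show that the diagonals are \emph{not concurrent}.

Otherwise the edges \(a'b'\), \(b'c\), \(a'c\) have distinct colours, which belong to \(\{1,4\}\), \(\{3,4\}\), \(\{2,4\}\) respectively. By symmetry we may assume that \(a'b'\) has colour \(1\) and \(b'c\) has colour \(3\). In suitable coordinates,
\[
a=(0,0),\quad b=(1,0),\quad c'=(0,1),\quad b'=(0,\sigma),\quad c=(\sigma,0),\quad a'=(1-\sigma,\sigma).
\]
The lines \(bb'\) and \(cc'\) meet at \((\sigma:\sigma:1+\sigma)\). So the diagonals are concurrent if and only if \(\sigma=1/2\), that is, \emph{if and only if \(a'c\) has colour \(2\)}.
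\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let \(\cA\) be any arrangement of ten lines. We show that \(\min\{\mdr(\cA),5\}\) is determined by the lattice. By \eqref{eq:stab}, this proves both conjectures.

Let \(m\) be the maximal multiplicity of a point of \(\cA\). If \(m\leq3\), the inequality \(\mdr\geq 2d/m-2\) of \cite[Proposition~1.3]{Dimca17} gives \(\mdr(\cA)\geq5\). For \(m\geq4\), we apply Lemma~\ref{lem:pencil} at a point \(O\) of multiplicity \(m\). If \(m\geq6\), then \(\mdr(\cA)=10-m\). If \(m=5\), then \(\mdr(\cA)\) is \(4\) or \(5\), according as \(\Gamma\) is empty or not, and this is a property of the lattice. If \(m=4\), then
\[
\mdr(\cA)=\min\{6,\,3+\alpha(\Gamma)\}.
\]
It remains to show, for \(m=4\), that the lattice determines whether \(\Gamma\) is contained in a line.

Pass to the dual plane, and put the line dual to \(O\) at infinity. The four lines through \(O\) become four directions, which we use as colours. The other six lines become six points of the affine plane. A line joining two of these points is called \emph{exceptional} if its direction is not a colour. The points \(p\) of \(\Gamma\) correspond to the exceptional lines, and the line corresponding to \(p\) contains \(m_p\) of the six points. The lattice determines the collinear subsets of the six points, which joining lines are exceptional, and the colours of the others.

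\smallskip
\emph{Suppose that \(\Gamma\) is not reduced.} A non-reduced \(\Gamma_p\) lies on no line other than \(Op\). Hence \(\Gamma\) lies on a line if and only if all exceptional lines are parallel. This holds if there is only one exceptional line. We claim that it fails if there are at least two.

Assume on the contrary that there are at least two exceptional lines and that all are vertical. We may suppose that two of them meet the six points in \(\{0\}\times U\) and \(\{1\}\times V\), with \(|U|\geq3\) and \(|V|\geq2\). All slopes in \(V-U\) are colours. Since \(\CC\) is torsion free,
\[
4\geq|V-U|\geq|U|+|V|-1.
\]
So \(|U|=3\), \(|V|=2\), and \(U\), \(V\) are arithmetic progressions with the same difference. After an affine change of coordinates, \(U=\{0,1,2\}\) and \(V=\{0,1\}\), and the colours are the slopes \(-2,-1,0,1\).

The sixth point has first coordinate \(u\neq0,1\), so each line joining it to another of the points has one of these four slopes. The three slopes towards \(\{0\}\times U\) form a progression with difference \(\pm1/u\), which forces \(u=-1\). But then the two slopes towards \(\{1\}\times V\) differ by \(1/2\). This contradiction proves the claim.

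\smallskip
\emph{Suppose that \(\Gamma\) is reduced.} Each exceptional line then contains exactly two of the six points, and \(\Gamma\) lies on a line if and only if the exceptional lines are concurrent. This is automatic when there are at most two of them. If two of them share one of the six points, it holds if and only if all of them contain that point, which is a combinatorial condition. In the only remaining case, there are exactly three exceptional lines and they pair off the six points. Then Lemma~\ref{lem:octa} applies.
\end{proof}

\subsection{An even number of lines, and the end of the proof}
For \(h=2k\), the next proposition recovers the numbers in \cite[Theorem~1.2 and Proposition~4.1]{AAS}. The construction is theirs, with the signs \(\pm1\) replaced by arbitrary roots of unity.

\begin{proposition}\label{prop:even}
Let \(j\geq2\), let \(k\) be a divisor of \(h\) with \(k<h\), and put \(N=jh\). There are two arrangements of \(2N+k+3\) lines with isomorphic intersection lattices and with minimal degrees \(N+1\) and \(N+k+1\).
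\end{proposition}

\begin{proof}
Let \(K\subset H\) be the groups of \(k\)-th and \(h\)-th roots of unity. Put \(q_0=e^{2\pi i/N}\) and \(\zeta=q_0^j\in H\). For \(q\in\{q_0,2\}\), define
\begin{gather*}
V=K\cup qH,\qquad W=K\cup qH\cup\dots\cup q^{j-1}H,\\
U=(qH\cup\dots\cup q^jH)\setminus\zeta^{-1}q^jK.
\end{gather*}
For both values of \(q\), the cosets \(qH,\dots,q^jH\) are distinct, and \(K\) is disjoint from \(qH,\dots,q^{j-1}H\) and from \(U\). Thus \(|U|=N-k\), \(|V|=h+k\) and \(|W|=N-h+k\). Consider the \(2N+k+3\) lines
\[
xyz=0,\qquad x=uy\ \ (u\in U),\qquad x=vz\ \ (v\in V),\qquad z=wy\ \ (w\in W).
\]
Their lattice is determined by the triples with \(vw=u\).

Write each element of \(U,V,W\) as a symbol \(\eta q^i\) with \(\eta\in H\), as in the definitions above. For both values of \(q\), the pairs \((v,w)\) with \(vw\notin U\) are those in
\[
\Gamma_1=K\times K\quad\text{and}\quad\Gamma_2=\{(v,w)\in qH\times q^{j-1}H:\ vw\in\zeta^{-1}q^jK\}.
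\]
For every other pair, \(vw\) is the element of \(U\) whose symbol is the product of the symbols of \(v\) and \(w\). Hence the two lattices are isomorphic.

Apply Lemma~\ref{lem:pencil} at \(O=(0:0:1)\). Here \(m-1=N-k+1\) and \(d-m=N+2k+1\). The scheme \(\Gamma\) consists of the double points \((v:w^{-1}:1)\) with \((v,w)\in\Gamma_1\cup\Gamma_2\). The points of \(\Gamma_1\) form a \(k\times k\) grid, and they lie on the \(k\) lines \(x=uy\) with \(u\in K\). The points of \(\Gamma_2\) lie on the \(k\) lines \(x=uy\) with \(u\in\zeta^{-1}q^jK\), with \(h\geq2k\) points on each line. So every curve of degree less than \(2k\) through \(\Gamma\) contains these last \(k\) lines.

For \(q=q_0\), the two sets of \(k\) lines coincide, and \(\alpha(\Gamma)=k\). For \(q=2\), they are disjoint. Since a \(k\times k\) grid lies on no curve of degree less than \(k\), we get \(\alpha(\Gamma)=2k\). The result follows from \eqref{eq:mdr}.
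\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
We add or delete lines, as in \cite[Section~5]{AAS}. For any arrangement \(\cA\) and any further line \(L:\ell=0\), the inclusions \(\ell D(\cA)\subset D(\cA\cup\{L\})\subset D(\cA)\) give
\[
\mdr(\cA)\leq\mdr(\cA\cup\{L\})\leq\mdr(\cA)+1.
\]
Start from the pair in Proposition~\ref{prop:even}, and let \(0\leq i\leq k-1\).

Adding \(i\) general lines to each member keeps the lattices isomorphic and gives \(d=2N+k+3+i\). The first minimal degree is then at most \(N+1+i<d/2\), and the second is at least \(N+k+1\geq d/2\).

Deleting \(i\) corresponding lines also keeps the lattices isomorphic and gives \(d=2N+k+3-i\). The first minimal degree is then at most \(N+1<d/2\), and the second is at least \(N+k+1-i\geq d/2\).

For even \(d\), stability and semistability coincide by \eqref{eq:stab}. So we obtain the required pair for every even \(d\) with
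\[
2N+4\leq d\leq2N+2k+2.
\]
Taking \(k=1\) gives \(d=2N+4\) for every composite \(N\), and in particular \(d=12\), \(16\), \(20\), \(22\), \(24\), \(28\), \(32\), \(34\). Taking \(j=2\) and \(h=2k\) gives all even \(d\) with \(8k+4\leq d\leq10k+2\). For \(k=3\) this includes \(d=30\), and for \(k\geq4\) these intervals cover all even \(d\geq36\).
\end{proof}

\section{How the examples were found}\label{sec:found}

Formula \eqref{eq:mdr} suggests looking for a family with constant lattice in which \(\Gamma\) falls on a line for one value of the parameter. In the family \eqref{eq:fnq}, the triple points are the same whether the grid is an arithmetic progression or its \(q\)-analogue. The two situations differ only in whether the oblique lines meet on the line at infinity. That line does not belong to the arrangement, so the lattice cannot detect the difference.

For an even number of lines, we took a \(4\times4\) grid and the line at infinity. We added a triangle with vertices on the grid, and required each side to pass through one further grid point. This leaves one parameter and a scheme \(\Gamma\) of three points. The attempt was prompted by the one-parameter family of thirteen free lines in \cite{ACKN}, whose lattice and exponents change at special values of the parameter.

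Three questions remain unanswered here. The first is whether Conjecture~\ref{conj:D} holds for \(14\), \(18\) and \(26\) lines. These are the values \(2N+4\) with \(N=5,7,11\), and Proposition~\ref{prop:even} needs a composite \(N\). The second is whether there are real counterexamples for some even \(d>12\). The third is whether two real arrangements with the same lattice can have different generic splitting types. The covers used in \cite{AAS} apply to arrangements contained in three pencils and containing the triangle of their centres, and \(\cC_b\) is not of this kind.

\end{document}
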